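# Extreme events of unbounded significance in the Liénard system with asymmetric potential: an existence proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work concerns the forced Liénard oscillator with unequal potential wells, in which simulations have shown velocity peaks seven standard deviations above the mean. We prove, without computer assistance, that this oscillator has attractors whose peaks exceed the mean by any prescribed number of standard deviations. For almost every forcing with amplitude $0<f\le0.2$ and frequency $0.64\le\omega\le0.76$, and for every large $n$, there is an interval of well depths with a stable oscillation whose events lie $c\sqrt n$ standard deviations above the mean and recur every $n$ forcing periods. Neither the forcing nor the nonlinear damping is treated as small. For weak forcing we obtain such events on strange attractors, for well depths of positive measure, near an explicit line relating asymmetry, linear damping and forcing.

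**Keywords:** Liénard oscillator, asymmetric potential, extreme events, homoclinic orbit

## 1 Introduction

Rogue waves, laser spikes and blackouts are familiar examples of extreme events (EE), that is, rare and recurrent departures from a quiet state. Records of such events are short, so much of their study relies on dynamical models. Crises, intermittency and homoclinic bursting are among the mechanisms identified in this way [1,2].

The forced Liénard oscillator is a standard model of this kind. Kingston et al. [3] found EE in it numerically. Kaviya et al. [4] studied their suppression by linear damping and supported their simulations with a Melnikov estimate of the chaotic range. Kaviya, Suresh and Chandrasekar [5] then deepened one well and reported peaks above the mean plus seven standard deviations. Later work treats networks of these oscillators numerically [6], and derives the statistics of homoclinic bursts in a model map under a randomization hypothesis [7]. To our knowledge, no attractor of this oscillator has been proved to satisfy the threshold criterion.

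Here we give such a proof for the model of [5], and we replace seven by an arbitrary number. Sinks and strange attractors are known to accompany dissipative homoclinic tangencies [8–10]. For a specific equation, the hypotheses are usually checked by perturbation [11] or by computer [12]. Our main theorem uses neither. It borrows the continuation of periodic orbits from Yorke and Alligood [13], the counting of crossings with time translates from twist-map theory [14], symmetric orbits from reversible systems [15], and the passage from analytic crossings to transverse ones from [16]. The new points are these:

- a compactness property of solutions with few crossings;
- the fact that asymmetry makes the oscillation on the potential barrier dissipative;
- estimates that control all local maxima of the velocity.

Section 2 introduces the model and proves the main theorem. Section 3 adds linear damping and constructs chaotic EE. Section 4 summarizes the results and their limits.

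## 2 Dynamics of the asymmetric Liénard oscillator without linear damping

With the coefficients used in [5], the equation is
$$\ddot x+(\alpha x+\xi)\dot x+V'(x)=F(t),\qquad V'(x)=\tfrac12D(x)(x^3-x).\tag{1}$$
Here $\alpha=0.45$ and $F=f\sin\omega t$, while $D=1$ for $x\ge0$ and $D=d\ge1$ for $x<0$. Throughout, $0\le f\le0.2$ and $0.64\le\omega\le0.76$, and we allow $f=0$ only when $d=1$. Put $T=2\pi/\omega$, and let $P$ be the time-$T$ map of $(x,\dot x)$. In this section $\xi=0$.

Let $y_1,y_2,\dots$ be the *peaks* of a solution, meaning all successive local maxima of $\dot x$. Let $\bar y_j$ and $\sigma_j$ be the mean and standard deviation of the first $j$ peaks. The solution has *EE of level $k$* if
$$\limsup y_j>H_k:=\limsup(\bar y_j+k\sigma_j).$$
The threshold of [5] is $H_7$.

Given constants $c,C>0$, an *$n$-event attractor* is an attractor such that every solution in a neighbourhood of it has two properties.

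- It has EE of level $c\sqrt n$.
- In each late block of $n$ forcing periods, $x$ falls below $-0.68$, although $|x|<0.31$ during all but $C$ of those periods.

**Theorem 1.** *For all but finitely many $\omega\in[0.64,0.76]$, and for each such $\omega$ all but finitely many $f\in(0,0.2]$, there are constants $c,C>0$ and $1<d_0<d_1$ with the following property. For every large $n$ there is an open interval of $d$ in $(d_0,d_1)$ on which (1) has an exponentially stable $nT$-periodic solution that is an $n$-event attractor.*

These solutions have $n+O(1)$ peaks per period. None of $m$ numbers can exceed their mean by more than $\sqrt{m-1}$ standard deviations, so the order $\sqrt n$ is optimal for them.

### Two preliminary facts

First, for $f>0$, the numbers of zeros of $x$ and of $\ddot x$ per period are bounded on compact families of solutions. If four zeros of $x$ clustered, the limit would have $x=\dot x=\ddot x=0$, and hence $F=0$. Nearby, $\dddot x$ would be close to $\dot F\ne0$, contradicting Rolle's theorem. Between zeros of $x$, the solution belongs to a compact analytic family in which $\ddot x\not\equiv0$, and this bounds the zeros of $\ddot x$. Since $x\ne0$ almost everywhere, dominated convergence shows that $P$ is $C^1$ in the data and parameters, despite the jump of $V''$.

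Second, put $z=\dot x+\alpha x^2/2$. For two distinct solutions, $w=x_1-x_2$ and $\zeta=z_1-z_2$ satisfy
$$\dot w=\zeta-\tfrac\alpha2(x_1+x_2)w,\qquad \dot\zeta=-\bar kw,\qquad \bar k=\frac{V'(x_1)-V'(x_2)}{x_1-x_2}.\tag{2}$$
Thus the zeros of $w$ are simple. While both solutions are in the strip $\mathcal S=\{|x|<1/\sqrt3\}$, we have $\bar k<0$, so $\dot\zeta$ has the sign of $w$. Hence $w$ vanishes at most once during such a stay, and not at all if the solutions are asymptotic during it. Also, two distinct solutions with a common period cannot both remain in $\mathcal S$.

### The oscillation on the barrier

Call a $T$-periodic solution $q$ *non-oscillatory* if its variational equation $\ddot v+\alpha(qv)^{\cdot}+V''(q)v=0$ has a solution without zeros. We write $\|\cdot\|$ for the maximum norm.

**Lemma 1.** *There is exactly one non-oscillatory solution $p$. It is a saddle with multipliers $0<\lambda_s<1<\lambda_u$, and*
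$$\|p\|\le1.54f<0.31,\qquad \|\dot p\|<\min(0.225,\ 0.33\,\omega).\tag{3}$$

*Proof.* Let $q$ be non-oscillatory. Removing the first-order term from its variational equation and applying Jacobi's criterion gives
$$\int_0^T\dot\phi^2\ge\int_0^T\Big(V''(q)+\tfrac\alpha2\dot q-\tfrac{\alpha^2}4q^2\Big)\phi^2$$
for every Lipschitz $T$-periodic $\phi$. (Apply the criterion to $\phi$ cut off outside many periods.)

Take $\phi=\max(\pm q,0)$ and put $\mathcal E=\int(\dot\phi^2+\frac D2\phi^2)$. The term with $\dot q$ integrates to zero, so $\frac D2\int\phi^4\le0.345\,\mathcal E$. Multiplying (1) by $\phi$ gives $\mathcal E=\frac D2\int\phi^4\mp\int F\phi$. By Cauchy–Schwarz in Fourier series,
$$0.655\,\mathcal E\le f\int\big(\tfrac15\mp\tfrac45\sin\omega t\big)\phi\le f\Big[T\Big(0.08+\frac{0.32}{\omega^2+1/2}\Big)\mathcal E\Big]^{1/2}.$$
On the circle, $\|\phi\|^2\le2^{-1/2}\coth(T/\sqrt8)\,\mathcal E$. The resulting bound is largest at $f=0.2$, $\omega=0.64$, and gives $\|\phi\|^2<0.281$. So $\|q\|<0.54$, and $q$ lies in $\mathcal S$. This proves uniqueness.

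Conversely, along a $T$-periodic solution in $\mathcal S$, the linearization of (2) is cooperative. Its monodromy matrix has a positive eigenvector, and $\zeta$ increases along the corresponding solution. So the periodic solution is non-oscillatory and $\lambda_u>1$. Reversing time gives $0<\lambda_s<1$. The implicit function theorem and the bound $0.54$ now continue $p=0$ from $(f,d)=(0,1)$, first in $f$ and then in $d$.

To prove (3), let $g(t,s)$ be the Dirichlet Green function of $-\partial_t^2+\frac12$ on an interval. It is unimodal in $s$ and at most $2^{-1/2}e^{-|t-s|/\sqrt2}$. By Fourier expansion, its integral against the positive part of a unit sinusoid of frequency $\omega$ is at most
$$K=\frac2\pi+\frac1{2\omega^2+1}+\frac2{3\pi(4\omega^2+\frac12)}+\frac1{3\pi(16\omega^2+\frac12)}.$$
In our range, $K<1.31$ and $\omega K<0.911$.

Between consecutive zeros of $p$, the function $\phi=\pm p\ge0$ satisfies
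$$-\ddot\phi+\tfrac12\phi\le\mp F\pm\tfrac\alpha2(p^2)^{\cdot}+\tfrac12\phi^3.$$
Integration against $g$ gives $\|p\|\le1.31f+0.16\|p\|^2+\|p\|^3$. This inequality fails at $0.31$ and at $0.54$, and by convexity between them. Hence $\|p\|<0.31$, and substituting this back gives $\|p\|\le1.54f$.

Between consecutive zeros of $\dot p$, the function $\phi=\pm\dot p\ge0$ satisfies
$$-\ddot\phi+\tfrac12\phi\le\mp\dot F\pm\tfrac\alpha2(p^2)^{\cdot\cdot}+\tfrac32p^2|\dot p|.$$
Here $\int g\,(p^2)^{\cdot\cdot}ds$ equals a weighted average of $p^2$ minus $p(t)^2$. Therefore
$$\|\dot p\|\le f\omega K+\tfrac\alpha2\|p\|^2+2^{-1/2}\|p\|^3<0.2\,\omega K+0.0427,$$
which gives (3). ∎

Since $\lambda_s\lambda_u=\exp(-\alpha\int_0^Tp)$, the next lemma shows that asymmetry makes this saddle dissipative.

**Lemma 2.** *Let $f>0$. The mean of $p$ is zero for $d=1$ and positive for $d>1$. The function $\ddot p$ has exactly two zeros per period, both simple. The maximum $y_*$ of $\dot p$ occurs at a time $t_*$ with $0\le\omega t_*-\pi<0.89$.*

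*Proof.* Write $\ddot p=F+mp$, where $m=\frac D2(1-p^2)-\alpha\dot p\ge0.35D$ by (3).

For $d=1$, equation (1) has the symmetry $x(t)\mapsto-x(-t)$. So its solution $p_1$ is odd and vanishes at $T/2$ and $T$. It has no negative minimum on $[T/2,T]$, so $p_1\ge0$ there.

For $d>1$, the difference $w=p-p_1$ satisfies (2), except that $\dot\zeta$ contains the extra term $-\frac{d-1}2(p_1^3-p_1)\mathbf 1_{p_1<0}$. This term is nonpositive and not identically zero. So $\zeta$ decreases strictly wherever $w<0$. That is impossible over a full period, and also between two zeros of $w$. Thus $w\ge0$. At a zero of $w$ we would have $\zeta=0$, and cooperativity would force $w\le0$ afterwards, hence $w\equiv0$. So $p>p_1$. In particular, $p$ has positive mean and is positive on $[T/2,T]$.

Put $a=\ddot p$ and $b=3D\dot p^2/m$. By (3), $b<0.94\,\omega^2$. Differentiating (1) twice and substituting $p=(a-F)/m$ gives
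$$\mathcal La:=\ddot a+\alpha p\dot a+\big(V''(p)+3\alpha\dot p+b\big)a=-(\omega^2-b)F-\frac{d-1}2\sum_{p(t_j)=0}|\dot p(t_j)|\,\delta_{t_j}.$$
The right side is negative on $(0,T/2)$ and positive on $(T/2,T)$.

After the first-order term is removed, the coefficient in $\mathcal L$ is at most $V''(p)+\frac52\alpha\dot p+b<b$. By Sturm comparison, $\mathcal Lh=0$ has a positive solution on each closed half-period. In the time variable $\int h^{-2}e^{-\alpha\int p}dt$, the ratio $a/h$ is strictly concave on $[0,T/2]$ and strictly convex on $[T/2,T]$. At the endpoints $a=mp\ge0$, and $a$ has mean zero. So $a$ has exactly two zeros, both simple and both in $[T/2,T]$. The first is $t_*$.

Finally, $a(3T/4)\le-f+0.602\cdot1.54f<0$, so $t_*<3T/4$. At $t_*$ we have $\dot p>0$, so $|F|=mp\le0.77f$. The claim follows from $\arcsin0.77<0.89$. ∎

### Solutions with few crossings

From now on, $w=x-p$ and $\Delta x=x(\cdot+T)-x$. Let $\mathcal C_n(N)$ consist of the $nT$-periodic solutions that are not $T$-periodic and for which $w$ and $\Delta x$ each have at most $N$ zeros per period $nT$. Let $\mathcal C_\infty(N)$ consist of the solutions homoclinic to $p$ for which each has at most $N$ zeros on $\mathbb R$. By (2), both counts are finite for every homoclinic solution. They are constant when the solution moves continuously along the two invariant manifolds.

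**Lemma 3.** *Fix $N$ and $\omega$. Either let $f$ vary with $d=1$, or let $d$ vary in a compact interval with $f>0$ fixed. The solutions in all the classes $\mathcal C_n(N)$, $n\le\infty$, are uniformly bounded. For each $\varepsilon>0$ there is $L$, independent of $n$, such that $(x,\dot x)$ is $\varepsilon$-close to $(p,\dot p)$ during all but $L$ forcing periods, counted modulo $n$. For large finite $n$, the class $\mathcal C_n(N)$ is compact over the parameter range, and both zero counts are locally constant.*

*Proof.* Suppose that $R=|x(t_0)|+|\dot x(t_0)|^{1/2}$ is large. Then $X(\tau)=x(t_0+\tau/R)/R$ is close to a nonzero solution of
$$X''+\alpha XX'+\tfrac12D(X)X^3=0.\tag{4}$$
With $u=X^2/2$ and $ds=X\,d\tau$, this becomes $u_{ss}+\alpha u_s+Du=0$, which oscillates. So $X$ has infinitely many simple zeros. For $R$ large enough, $w$ therefore has more than $N$ zeros in $[t_0,t_0+1]$. This proves boundedness.

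On an interval without zeros of $\Delta x$, we have $\int|\Delta x|=|\int\Delta x|\le2T\|x\|$. Fix $\ell$. Apart from a bounded number of exceptions, each period is then more than $\ell$ periods from every zero of $\Delta x$ and has $\int|\Delta x|<1/\ell$.

Suppose that for every $\ell$ some such period of some solution were not $\varepsilon$-close to $p$. Translating these periods to $[0,T]$, we would obtain a $T$-periodic limit $q\ne p$. By (2), the normalized differences $\Delta x$ would converge to a nonzero solution of the variational equation that does not change sign. So $q$ would be non-oscillatory, contradicting Lemma 1.

For fixed large $n$, a $T$-periodic limit of members of $\mathcal C_n(N)$ must pass close to the isolated fixed point $p$, and so must equal $p$. Those members would then lie in $\mathcal S$, which is impossible. So limits are not $T$-periodic. The remaining claims follow because all zeros are simple. ∎

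In particular, translates by multiples of $T$ of such solutions, with $n\to\infty$ or $n=\infty$, can converge only to $p$ or to a member of $\mathcal C_\infty(N)$.

**Lemma 4.** *Let $f>0$. If a periodic or homoclinic solution has $w<0$ somewhere, then $\min x<-0.68$. In the homoclinic case, also $\sup\dot x>y_*$.*

*Proof.* We have $\ddot w+\alpha x\dot w+(\alpha\dot p+\bar k)w=0$. When $|x|\le0.68$,
$$\alpha\dot p+\bar k\le0.102-\tfrac12(1-x^2-xp-p^2)<0.$$
So in this range the derivative of $e^{\alpha\int x}\dot w$ has the sign of $w$. A negative minimum of $w$ therefore requires $x<-0.68$.

Now let $x$ be homoclinic, and suppose that $\dot x\le y_*$ always. Then $\dot w\le0$ at all times $t_*+jT$. If $w$ tended to $0$ from below as $t\to\infty$, then $\dot w$ would eventually be positive, a contradiction. So $w$ has an upward zero.

Let $J$ be the maximal interval about this zero on which $|x|\le0.68$. Then $\dot w>0$ on $J$. After a translation, $J\subset(t_*-T,t_*)\subset(-T/2,t_*)$, and $x$ passes from $-0.68$ to $0.68$ during $J$.

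Put $W(r)=0.199r^2-0.125r^4$. It increases on $[0,0.68]$, and $W(0.38)>\frac12(0.225)^2$. Since $\dot x<0.225$, equation (1) gives on $J$
$$\ddot x\le-W'(|x|)\quad\text{if }x\le0,\ F\le0;\qquad \ddot x\ge W'(x)\quad\text{if }x\ge0,\ F\ge0.$$
By the first inequality, reaching $x=0$ by time $0$ would require an initial value $\dot x^2/2\ge W(0.68)$. So $x$ first vanishes at a positive time. By the second, from then until $T/2$ we have $\dot x\ge0$ and $\dot x^2/2\ge W(x)$, so $x<0.38$. By Lemma 2 and (3), $x$ gains less than $0.33\cdot0.89<0.3$ during $[T/2,t_*]$. It cannot reach $0.68$, a contradiction. ∎

**Lemma 5.** *Fix $L$, $R$, $\delta>0$ and a small $\varepsilon$. Suppose that, in each late block of $n$ periods, a solution is bounded by $R$, is $\varepsilon$-close to $p$ during all but $L$ periods, and has a peak above $y_*+\delta$. For large $n$ it has EE of level $c\sqrt n$, with $c>0$ independent of $n$.*

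*Proof.* During a stay of $m$ periods near the saddle, the distance from it in the $j$-th period is $O(\rho^j+\rho^{m-j})$ for some $\rho<1$. By Lemma 2, each such period has exactly one peak, which lies within that distance of $y_*$. The other periods contain boundedly many peaks.

So a block has $n+O(1)$ peaks, and $\sum|y_j-y_*|=O(1)$ over the block. Hence $H_k\le y_*+O(1/n)+k\,O(n^{-1/2})$. This is below $y_*+\delta$ for $k=c\sqrt n$ with $c$ small. ∎

The constants in Lemma 5 are uniform for $d$ in a compact interval.

### A homoclinic orbit of the symmetric oscillator

Let $d=1$. All orbits of (4) are then closed, by symmetry. The speed $I$ at which an orbit crosses $X=0$ upward is a first integral of (4), with $I(\ell X,\ell^2X')=\ell^2I(X,X')$. Along (1) this gives $\dot I=O(1+\sqrt I)$. So $P$ is an analytic diffeomorphism of the whole plane. The reflection $\mathcal R(x,y)=(-x,y)$ conjugates it to $P^{-1}$.

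The unforced equation is known to be integrable (see [4]). For $x<0$, put $Q=(x^2-1)/2$ and $ds=|x|\,dt$. With $y=\dot x$, we get $Q_s=-y$ and $y_s=\alpha y+Q$. The orbit leaving the origin to the left is therefore
$$x^2=1-e^{\kappa\theta}(\cos\theta-\kappa\sin\theta),\qquad \dot x=-\frac{e^{\kappa\theta}\sin\theta}{2\nu},\tag{5}$$
where $\nu=(1-\alpha^2/4)^{1/2}$, $\kappa=\alpha/2\nu=0.2309\ldots$ and $\theta=\nu s$. Since $\kappa e^{3\pi\kappa/2}<0.69$, it returns to $x=0$ at an angle $\Theta\in(3\pi/2,2\pi)$. Reflection completes it to an odd homoclinic solution $x_0(t)$, with $\max\dot x_0>1.5$. The other unstable branch tends to the focus at $x=1$.

Define
$$\psi(t)=\dot x_0(t)\,e^{\alpha\int_0^tx_0},\qquad M(\omega)=\int_{\mathbb R}\psi\cos\omega t\,dt.$$
The function $\psi$ is even, nonzero and exponentially decaying. So $M$ is analytic and has finitely many zeros in $[0.64,0.76]$.

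Given a stable and an unstable branch of $p$, choose local coordinates $(u,v)$ in which they are the positive $u$-axis and the positive $v$-axis. Orient the unstable branch away from $p$. Call a homoclinic crossing *descending* if, after forward iteration, the unstable branch passes there from $v>0$ to $v<0$. Otherwise call it *ascending*.

**Lemma 6.** *Let $d=1$ and $M(\omega)\ne0$. For all but finitely many $f\in(0,0.2]$ there is a transverse descending homoclinic solution on which $w$ changes sign.*

*Proof.* **Step 1: a homoclinic solution exists for every $f$.** Take $w(0)=0$ and $\dot w(0)=\eta>0$. If $w(nT/2)=0$, symmetry makes the solution $nT$-periodic. For large $n$, Lemma 3 shows that the roots $(\eta,f)$ belonging to $\mathcal C_n(2)$ form a compact, relatively open set of roots. Their degree is thus independent of $f$.

At $f=0$, the solution returns to $x=0$ exactly when $\eta>\dot x_0(0)$. Its first return time tends to $\infty$ and to $0$ at the two ends of this range. Each of these periodic solutions has one maximum and one minimum per period. So the roots in $\mathcal C_n(2)$ are exactly those with first return time $nT/2$, and the degree is $\pm1$.

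Hence roots exist for every $f$. Centre them at a period in which $x<-0.68$ and let $n\to\infty$. The limit lies in $\mathcal C_\infty(2)$ and has $w<0$ somewhere. Let $U(s)$, $s\in\mathbb R$, parametrize its unstable branch analytically, with $PU(s)=U(s+1)$.

**Step 2: $w$ vanishes on some solution of this branch.** Otherwise $w<0$ on the whole branch. An arc of $U$ and a local stable arc then bound an open disc $\Omega$. For $t\ge0$, the solutions starting on $\partial\Omega$ have $w\le0$, and they are uniformly bounded by the first paragraph of the proof of Lemma 3. The same therefore holds for solutions starting in $\Omega$.

Since $p$ has mean zero, $P^j\Omega$ has area $\int_\Omega\exp(\alpha\int_0^{jT}|w|)$. These areas are bounded, so $\int_0^\infty|w|<\infty$ almost everywhere in $\Omega$. Almost all of $\Omega$ then lies on the stable manifold, which has measure zero. This is a contradiction.

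**Step 3: $U$ crosses $\mathcal RU$ or shares an arc with it.** Let $\tau(s)\in(-\infty,\infty]$ be the first zero of $w$ on the solution through $U(s)$. It is continuous, analytic where finite, and satisfies $\tau(s+1)=\tau(s)-T$. So it crosses a multiple of $T$, which we may take to be $0$.

At that point $U$ crosses the line $x=0$ and meets the stable branch $\mathcal RU$. The corresponding solution is odd, and its $w$ has exactly one zero. Locally, $U$ is a graph $y=h(x)$, or a graph $x=h(y)$ with $h$ changing sign. The gap to $\mathcal RU$ is $h(x)-h(-x)$ or $2h(y)$. So the gap changes sign unless it vanishes identically.

**Step 4: shared arcs occur for only finitely many $f$.** If $U$ shares an arc with a stable branch, it lies entirely in that branch. Indeed, by analyticity, the coincidence could end at $U(s_1)$ only if an end of the stable branch converged to $U(s_1)$. That point would then be fixed, which it is not.

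For each of the two unstable branches, let $Z$ be the set of $f\in[0,0.2]$ for which all its solutions lie in $\mathcal C_\infty(2)$ and have exactly one zero of $w$. If $U$ shares an arc with $\mathcal RU$, the zero counts are constant along $U$. Steps 1 and 3 then give $f\in Z$.

The set $Z$ is closed. At a limit point, all solutions on the branch are homoclinic by Lemma 3. So the branch has a non-isolated intersection with a stable branch and coincides with it. The number of zeros of $w$ is then constantly $0$ or $1$. If it were $0$, the branch would bound an invariant disc whose solutions stay on one side of $p$. The area of that disc would change strictly under $P$, which is impossible.

For $f$ near a point of $Z$, the pairs $(\tau\bmod T,\dot w(\tau))$ form an embedded closed curve that depends analytically on $f$. There $f\in Z$ exactly when this curve is invariant under $\tau\mapsto-\tau$. By the identity theorem, each accumulation point of $Z$ is interior. So $Z$ is finite or equals $[0,0.2]$.

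For the right branch, $0\notin Z$. For the left branch, formula (6) below, whose derivation is independent of this lemma, gives a transverse intersection for small $f>0$. So both sets are finite. For all other $f$, every contact between $U$ and $\mathcal RU$ has finite order.

**Step 5: crossings of both signs exist.** Let $U(0)$ be a crossing. Join it to $p$ along both branches to form a closed curve. For $s>0$, the point $U(s)$ meets only the stable part of this curve.

For large $j$, the branch crosses the $u$-axis in the same direction at $U(j)$ and $U(j+1)$. Both points lie in a neighbourhood of $p$ in which the closed curve consists of the two half-axes. So its winding number about $U(s)$ is the same just before $s=j$ as just before $s=j+1$. A crossing of the opposite sign must lie in between.

**Step 6: a transverse descending crossing exists.** Take $(u,v)$ analytic. In the coordinates $(\ln u,\ln v)$ we have $DP=\mathrm{Id}+O(u+v)$. Along any orbit segment in $0<u,v<\delta$, it follows that $DP^j=\mathrm{Id}+O(\delta)$, uniformly in $j$.

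Place a descending crossing on the $u$-axis and an ascending one on the $v$-axis, both well within $\delta$ of $p$. Let $\mathcal A$ be a short half-arc of $U$ in $v>0$ ending at the first. Let $\mathcal B$ be a short half-arc of $\mathcal RU$ in $u>0$ ending at the second. The contacts have finite order, so in logarithmic coordinates $\mathcal A$ is nearly vertical and $\mathcal B$ is nearly horizontal.

For large $j$, a subarc of $P^j\mathcal A$ runs down beside the $v$-axis and so crosses $\mathcal B$ transversally. Its direction is opposite to that of the $v$-axis, so this crossing is descending. Finally, $w$ has opposite signs near $p$ on $U$ and on $\mathcal RU$, so it changes sign. ∎

### Deepening the left well

**Lemma 7.** *For all sufficiently large $d$, a periodic solution with $\min x<-0.68$ and $\max x>0$ has $|\dot x|>1$ whenever $0\le x\le1$.*

*Proof.* The solution passes $x=-1/d$ with $\dot x\le0$. On $[-0.9,-1/d]$ we have $V'\ge2f$, so $\ddot x\le-V'/2$. It therefore traverses $[-0.9,-0.5]$ at a speed of order at least $\sqrt d$.

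In $x<0$, the energy $E=\dot x^2/2+V$, with $V(0)=0$, obeys $\dot E=\alpha|x|\dot x^2+F\dot x$. At the first turning point $x_L$ this gives $V(x_L)\ge c_1\sqrt d-1-f|x_L|$, with $c_1>0$ absolute. Since $V=\frac d8(x^4-2x^2)$, for large $d$ we get $V(x_L)\ge c_2\sqrt d$ and $f|x_L|\le V(x_L)/2$. The solution thus returns monotonically to $x=0$, with $\dot x^2\ge c_2\sqrt d$.

In $x>0$ the equation does not involve $d$. By the rescaling (4), the solution makes a half-turn there, and its speed in $0\le x\le1$ stays comparable to its entry speed. It then passes $x=-1/d$ again, and the argument repeats. ∎

**Proof of Theorem 1.** Take $(f,\omega)$ as in Lemma 6. The transverse descending orbit persists for some $d_0>1$. By the Smale–Birkhoff construction [17], for each large $n$ there is a hyperbolic $nT$-periodic solution at $d_0$ that follows this orbit once and otherwise stays near $p$.

By (2), this solution lies in $\mathcal C_n(N)$ with $N$ independent of $n$, and its $w$ changes sign. The descending passage reverses the unstable direction, while the passage near $p$ preserves it. Since $\det DP^n>0$, both multipliers are negative, and so $\operatorname{tr}DP^n<0$.

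Choose $d_1>d_0$ as in Lemma 7, and increase $d$. While the trace is nonpositive,
$$\det(\mathrm{Id}-DP^n)=1-\operatorname{tr}DP^n+\det DP^n>0.$$
So the implicit function theorem and Lemma 3 continue the solution within $\mathcal C_n(N)$, with unchanged zero counts.

The solution cannot reach $d_1$. By Lemmas 3 and 4, it falls below $-0.68$ and also passes close to the positive maximum of $p$ at low speed, which Lemma 7 forbids. Hence the trace vanishes at some $d_n\in(d_0,d_1)$. Call the solution there $x_n$.

By Lemma 3 and the saddle estimate in Lemma 5, $\int_0^{nT}|x_n-p|=O(1)$. By Lemma 2, $\int_0^Tp$ has a positive lower bound on $[d_0,d_1]$. Therefore
$$\det DP^n=\exp\Big(-\alpha n\int_0^Tp+O(1)\Big)<1$$
for large $n$. The multipliers are $\pm i\sqrt{\det DP^n}$, so $x_n$ is exponentially stable.

There is $\delta>0$ such that $\max\dot x_n>y_*+\delta$ for all large $n$. Otherwise, translates centred where $x_n<-0.68$ would have a homoclinic limit contradicting Lemma 4. Lemmas 3–5 now show that $x_n$ is an $n$-event attractor. Stability and the hypotheses of Lemma 5 persist on an open interval about $d_n$. ∎

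## 3 Influence of linear damping and chaotic extreme events

Each attractor in Theorem 1 survives sufficiently small linear damping. For weak forcing we can also locate event attractors and show that some are chaotic. Put
$$A=\tfrac12\int_{-\infty}^0\psi\,(x_0^3-x_0)\,dt,\qquad B=\int_{\mathbb R}\psi\,\dot x_0\,dt>0.$$
For $t<0$ we have $\psi=\dot x_0e^{2\kappa(\Theta-\theta)}$, so (5) gives
$$A=\frac{e^{2\kappa\Theta}}{8\nu^2}\big(\kappa\Theta-\sin^2\Theta-\kappa\sin\Theta\cos\Theta\big).$$
This is positive, because $\kappa\Theta>3\pi\kappa/2>1$ and $\sin\Theta\cos\Theta<0$.

**Theorem 2.** *Let $M=M(\omega)\ne0$ and $0\le\varrho<1$. There are intervals of $f$, accumulating at $0$, on which the following holds with $\xi=\varrho f|M|/B$. There is $d_*>1$ with*
$$A(d_*-1)+B\xi=f|M|+O(f^2)$$
*and, for each large $n$, a set of depths $d$ of positive measure for which (1) has a strange $n$-event attractor. These sets tend to $d_*$, and the constants $c,C$ do not depend on $n$. The attractor carries an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent. Its events have $\dot x>1.5$, while its background peaks are $O(f)$.*

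We use the following theorem of Mora and Viana [9], in the form of Wang and Young [10, Theorem 9].

> Let a smooth family of surface diffeomorphisms generically unfold a quadratic homoclinic tangency of a fixed point with $0<\lambda_s<1<\lambda_u$ and $\lambda_s\lambda_u<1$. Assume $\lambda_s^i\lambda_u^j\ne1$ for $i,j\ge1$ up to the finite order required for smooth linearization. Then for each large $n$ there is a parameter set of positive measure, tending to the tangency, on which the $n$-th iterate has a trapping region containing a strange attractor with an ergodic SRB measure. In each $n$ iterates, orbits in this region follow the tangent orbit once and otherwise stay near the saddle.

The required order is locally bounded in the multipliers. Only a neighbourhood of the closure of the tangent orbit is involved.

*Proof.* **The splitting.** Let $\epsilon=d-1$ and $\xi$ be $O(f)$, and write the forcing as $f\sin(\omega t+\varphi)$. On each half-line $\pm t\ge0$, we seek the bounded solution $X^\pm$ near $x_0$ with $X^\pm(0)=0$.

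The linearization at $x_0$ with this boundary condition is invertible, because its decaying solution $\dot x_0$ does not vanish at $0$. Its Green function decays exponentially. The asymmetry is a perturbation with Lipschitz constant $O(f)$. So a contraction argument gives, uniformly in $C^1$,
$$X^\pm=x_0+fX_1+\epsilon X_2+\xi X_3+O(f^2),\qquad \partial_\varphi X^\pm=O(f).$$
Here $X_2$, $X_3$ and $X_1+\sin(\omega t+\varphi)/(\omega^2+\frac12)$ tend to zero at infinity, together with their derivatives.

The function $G=\dot x_0(0)\big(\dot X^-(0)-\dot X^+(0)\big)$ measures the gap between the invariant manifolds on the section $x=0$. Since $\psi$ solves the adjoint variational equation, Green's identity gives
$$\begin{aligned}G&=fM\sin\varphi-A\epsilon-B\xi+O(f^2),& G_\varphi&=fM\cos\varphi+O(f^2),\\ G_\epsilon&=-A+O(f),& G_\xi&=-B+O(f).\end{aligned}\tag{6}$$

**Avoiding the singularity of $V''$.** Choose $\varphi_0$ with $M\sin\varphi_0=|M|$. Let $t_f$ be the large root of $x_0(t_f)=f$. For bounded $r$, in $C^1$,
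$$\frac{X^\pm(\pm t_f+r)}f=\pm e^{\mp r/\sqrt2}-\frac{\sin(\omega r+\varphi\pm\omega t_f)}{\omega^2+\frac12}+o(1).$$
Further out, the sinusoid alone remains. Further in, the only zero of $X^\pm$ is $t=0$.

For each sign, the displayed leading term has a double zero for just one phase modulo $2\pi$. Keep $\varphi_0\pm\omega t_f$ a fixed distance from these two phases. Since $t_f\to\infty$ continuously, this selects intervals of $f$ accumulating at $0$. For such $f$, and for $\varphi$ near $\varphi_0$, all zeros $t_j\ne0$ of $X=X^\pm$ satisfy $|\dot X(t_j)|\ge c_3f$ with $c_3>0$. They are uniformly separated, because $\ddot X=O(f)$ near them.

**The tangency.** The function $X_{\varphi\varphi}$ solves the variational equation with right side
$$-f\sin(\omega t+\varphi)-\alpha(X_\varphi^2)^{\cdot}-3DXX_\varphi^2-\frac\epsilon2\sum_j\frac{X_\varphi(t_j)^2}{|\dot X(t_j)|}\,\delta_{t_j}.$$
All terms after the first have mass $O(f^2)$ on each unit interval. So $G_{\varphi\varphi}=-fM\sin\varphi+O(f^2)$.

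Thus $G$ has a nondegenerate maximum near $\varphi_0$, of height $f|M|-A\epsilon-B\xi+O(f^2)$. This height vanishes at a depth $d_*$ as stated. The tangency there is quadratic, and it unfolds generically because $G_\epsilon\ne0$.

Both $p$ and the tangent solution have only simple zeros. Take the stroboscopic section at a phase at which neither ever vanishes. Then $P$ is analytic, jointly with $d$, near the closure of the tangent orbit.

**The attractors.** We have $\ln(\lambda_s\lambda_u)=-\xi T-\alpha\int_0^Tp$. This is negative, by Lemma 2 and $\partial_\xi p=O(f)$. As $f\to0$, the ratio $-\ln\lambda_s/\ln\lambda_u$ tends to $1$ from above. So for small $f$ there is no resonance up to any prescribed order, and the quoted theorem applies.

Finally, $p/f$ tends to a sinusoid with three derivatives. So $\ddot p$ has exactly two zeros per period, both simple, also when $\xi>0$, and Lemma 5 remains valid. The tangent solution is $O(f)$-close to $x_0$. It therefore falls below $-0.68$ and has a peak above $1.5$, while $y_*=O(f)$. Lemma 5 applies to every orbit in the trapping region. ∎

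By (6), the gap $G$ is negative at every phase once $A(d-1)+B\xi$ exceeds $f|M|$ by more than $O(f^2)$. The line in Theorem 2 is therefore the threshold at which damping removes the homoclinic solutions that follow $x_0$ once. When $\varrho>0$ we may also fix $d=d_*$ and vary $\xi$, since $G_\xi\ne0$. So chaotic EE of arbitrarily high level occur at damping strengths arbitrarily close to this threshold.

## 4 Conclusion

We have proved that the asymmetric Liénard oscillator has attractors with extreme events of every level, for almost every forcing in a range that includes the one simulated in [5]. The proof identifies two effects of the asymmetry. It shifts the oscillation on the barrier toward the damped side, so that long stays near it contract area. It also eventually destroys the periodic excursions with few crossings, which must become stable before they disappear. For weak forcing the events also occur on strange attractors, near an explicit threshold in depth and damping.

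The results have the following limits.

- We have not shown that a particular pair, such as $(f,\omega)=(0.2,0.646)$, avoids the exceptional set of Theorem 1.
- The intervals of $d$ in Theorem 1 are not located. They may be narrow and may lie outside the range plotted in [5], and we do not identify our attractors with the simulated ones.
- Chaotic attractors are obtained only for weak forcing.
- Our events recur at regular or nearly regular intervals. The Poisson statistics reported in [5] remain unproved.
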